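\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.4in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\oG}{\overline{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\HL}{\mathsf{M}}
\newcommand{\Dxa}{{}_xD_\delta^a}
\DeclareMathOperator{\LIP}{Lip}
\DeclareMathOperator{\cost}{cost}

\title{Optimal rates in the strong comparison principle for nonlinear stochastic fractional heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

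\begin{center}
\begin{minipage}{5in}
\footnotesize\textbf{Abstract:}
Let $u$ solve the nonlinear stochastic fractional heat equation on $\R$, of order $a\in\,]1,2]$ and skewness $|\delta|\le 2-a$, with a Lipschitz coefficient comparable to $u$. We find the order of $-\log P(u(t,x)<\epsilon)$ as $\epsilon\to0$, for all $(a,\delta)$ and every admissible positive initial measure. It is the least energy of a potential that reduces the solution of the deterministic equation to $\epsilon$. For compactly supported data this is $|\log\epsilon|^{3-1/a}$ if $|\delta|=2-a$. If $|\delta|<2-a$, it grows polynomially in $1/\epsilon$, and the exponent depends on the dimension of the initial measure. We also bound the probability that two ordered solutions come within $\epsilon$ of each other somewhere on a compact set. These bounds hold for any Lipschitz coefficient, and they are the optimal form of the strict positivity estimates of Chen and Kim.
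\end{minipage}
\end{center}

\section{Introduction}

A strong comparison principle asserts that two solutions with distinct, ordered initial data never touch. For a stochastic equation they may still come very close, and it is natural to ask how unlikely this is. The answer governs the negative moments needed in Malliavin calculus, and for the linear heat equation it is the lower tail of the Kardar--Parisi--Zhang (KPZ) equation.

We study this question for
\begin{equation}\label{E:SHE}
\begin{cases}
\left(\dfrac{\partial}{\partial t}-\Dxa\right)u(t,x)=\rho(u(t,x))\dot W(t,x),& t\in\R_+^*:=\,]0,\infty[\,,\ x\in\R,\\
u(0,\cdot)=\mu .
\end{cases}
\end{equation}
Here $\dot W$ is space-time white noise, $\rho$ is Lipschitz, and $\Dxa$ is the operator with symbol $-|\xi|^ae^{-i\delta\pi\,\mathrm{sgn}(\xi)/2}$, where $a\in\,]1,2]$ and $|\delta|\le2-a$. Its Green function $G(t,\cdot)$ is a stable density. There are three cases. In the \emph{two-sided case} $|\delta|<2-a$, which includes $-(-\Delta)^{a/2}$ with $a<2$, both tails of $G(t,\cdot)$ are polynomial. In the \emph{one-sided case} $|\delta|=2-a>0$ only one tail is polynomial; reflecting space if necessary, we always take it to be the right tail. The \emph{Gaussian case} is $a=2$.

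For $a=2$, strict positivity and strong comparison are due to Mueller \cite{Mu} and Shiga \cite{Sh}, and rates were found by Mueller and Nualart \cite{MN} and by Conus, Joseph and Khoshnevisan \cite{CJK}. Chen and Kim \cite{CK} proved the weak and strong comparison principles for all $(a,\delta)$ and measure-valued data. For $\rho(0)=0$, $\mu>0$ and compact $K\subseteq\R_+^*\times\R$, their Theorem 1.4 gives
\begin{equation}\label{E:CK1}
P\Big(\inf_K u<\epsilon\Big)\le A\exp\left(-B|\log\epsilon|^{1-1/a}(\log|\log\epsilon|)^{2-1/a}\right).
\end{equation}
If $\mu$ has a continuous density that is positive on a compact set $D$, it gives
\begin{equation}\label{E:CK2}
P\Big(\inf_{]0,T]\times D}u<\epsilon\Big)\le A\exp\left(-B\{|\log\epsilon|\log|\log\epsilon|\}^{2-1/a}\right).
\end{equation}
The method was developed further by Chen, Hu and Nualart \cite{CHN}, who obtained negative moments of all orders, and by Chen and Huang \cite{CH} for colored noise on $\R^d$. Fan, Sun and Yang \cite{FSY} recently proved the qualitative principles on metric measure spaces.

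More is known about the \emph{parabolic Anderson model} $\rho(u)=\lambda u$ with $a=2$. Gaussian concentration gives the bound $\exp(-B|\log\epsilon|^2)$; see Moreno Flores \cite{MF} and Hu and L\^e \cite{HL}. Using exact formulas, Corwin and Ghosal \cite{CG1} showed that for delta data the true rate is $|\log\epsilon|^{5/2}$, and they found the constant (see also \cite{CC}). They extended the upper bound to a large class of data in \cite{CG2}, and Pu \cite{Pu} has just obtained the constant for flat data. Such formulas are not available for nonlinear $\rho$ or for $a<2$. As far as we know, the correct rate has been open in both situations.

Put $a^*=a/(a-1)$. As in \cite{CK}, the admissible data form the class $\calM_a^*(\R)$ of signed Borel measures such that
\[
\sup_{y\in\R}\int_\R\frac{|\mu|(\ud x)}{1+|x-y|^{1+a}}<\infty\ \text{ if } a<2,\qquad
\int_\R e^{-cx^2}|\mu|(\ud x)<\infty\ \text{ for all $c>0$ if } a=2 .
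\]
We write $\mu_1<\mu_2$ if $\mu_2-\mu_1$ is nonnegative and not zero. For $0\le d\le1$, define
\[
\frac1{\gamma_d}=1+2a+\frac{a}{a-1}+\frac{a}{a-1+d},\qquad
F_d(\epsilon)=\begin{cases}\epsilon^{-\gamma_d}&\text{if }|\delta|<2-a,\\ |\log\epsilon|^{3-1/a}&\text{if }|\delta|=2-a.\end{cases}
\]
In particular,
\[
\gamma_0=\frac{a-1}{(a+1)(2a-1)},\qquad \gamma_1=\frac{a-1}{2a^2+a-2}.
\]

\begin{theorem}[Strong comparison with optimal rates]\label{T:Comp}
Let $\rho$ be Lipschitz, and let $u_1,u_2$ solve \eqref{E:SHE} with initial data $\mu_1<\mu_2$ in $\calM_a^*(\R)$.\\
(1) For each compact $K\subseteq\R_+^*\times\R$ there is $B>0$ such that, for all small $\epsilon>0$,
\[
P\Big(\inf_K\,(u_2-u_1)<\epsilon\Big)\le\exp(-BF_0(\epsilon)).
\]
(2) Suppose that $\mu_2-\mu_1\ge c\,\ud x$ on a neighborhood of a compact set $D\subseteq\R$, for some $c>0$. For each $T>0$ there is $B>0$ such that, for all small $\epsilon>0$,
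\[
P\Big(\inf_{]0,T]\times D}(u_2-u_1)<\epsilon\Big)\le\exp(-BF_1(\epsilon)).
\]
\end{theorem}

Taking $\rho(0)=0$ and $\mu_1=0$, we improve \eqref{E:CK1} and \eqref{E:CK2} for every $(a,\delta)$. In the two-sided case the improvement is by an exponential: $(\inf_Ku)^{-\gamma_0}$ has a finite exponential moment.

The next two theorems show that these rates are optimal. They also give the rate for each individual initial measure. For a nonrandom $V\ge0$, let $J_V$ be the Feynman--Kac solution of
\[
\frac{\partial}{\partial t}J_V=\Dxa J_V-VJ_V,\qquad J_V(0,\cdot)=\mu;
\]
see \eqref{E:FK}. For fixed $t>0$ and $x\in\R$, set
\[
\calI(\epsilon):=\inf\left\{\int_0^t\!\!\int_\R V(s,y)^2\,\ud y\,\ud s\ :\ V\ge0,\ J_V(t,x)\le\epsilon\right\}.
\]
The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants.

\begin{theorem}[Variational formula]\label{T:Var}
Suppose that $\rho$ is Lipschitz, $\rho(0)=0$, and $|\rho(z)|\ge l_\rho z$ for some $l_\rho>0$ and all $z\ge0$. Let $u$ solve \eqref{E:SHE} with $\mu\in\calM_a^*(\R)$, $\mu>0$. Then for all $t>0$ and $x\in\R$,
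\[
-\log P(u(t,x)<\epsilon)\asymp\calI(\epsilon)\qquad\text{as }\epsilon\to0 .
\]
\end{theorem}

Some nondegeneracy is necessary, as $\rho\equiv0$ shows. The lower bound on $|\rho|$ is used only to bound the probability from below.

\begin{theorem}[Explicit rates]\label{T:Rates}
Let $\mu\in\calM_a^*(\R)$, $\mu>0$, $t>0$ and $x\in\R$. The following hold as $\epsilon\to0$.\\
(1) In the Gaussian case, $\calI(\epsilon)\asymp|\log\epsilon|^{5/2}$. In the one-sided case, $\calI(\epsilon)\asymp|\log\epsilon|^{3-1/a}$ if the support of $\mu$ is bounded from the left.\\
(2) If $a<2$, then $\calI(\epsilon)\le C\epsilon^{-(a-1)/a^2}$. If also $\mu\ge c\,\ud x$ on $\R$ for some $c>0$, then $\calI(\epsilon)\asymp\epsilon^{-(a-1)/a^2}$.\\
(3) In the two-sided case, let $\mu$ have compact support, and define
\[
\Psi(\theta):=\sum_Q\min\left\{\theta\mu(Q)|Q|^a,\ |Q|^{1-a}\right\},
\]
where $Q$ runs over the half-open dyadic intervals of length $|Q|\le1$. Then
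\[
\calI(\epsilon)\asymp\Psi(\theta_\epsilon),\qquad\text{where $\theta_\epsilon$ solves }\ \theta\,\Psi(\theta)^{2a+a^*}=1/\epsilon .
\]
In particular, $\calI(\epsilon)\asymp\epsilon^{-\gamma_d}$ if $\mu([y-r,y+r])\asymp r^d$ for $0<r\le1$ and $y$ in the support of $\mu$. If $\mu$ has a nonzero absolutely continuous part, then $\calI(\epsilon)\asymp\epsilon^{-\gamma_1}$.
\end{theorem}

Thus the delta measure attains the rate in Theorem \ref{T:Comp}(1), and compactly supported densities attain the rate in Theorem \ref{T:Comp}(2), already at a single point. For example, if $a=3/2$ and $\delta=0$, the rates for $\delta_0$, $1_{[0,1]}(x)\ud x$ and $\ud x$ are $\epsilon^{-1/10}$, $\epsilon^{-1/8}$ and $\epsilon^{-2/9}$. We do not identify the leading constants, which \cite{CG1,Pu} do in their settings.

The value of $\gamma_0$ can be understood as follows. A potential of energy $N$ can absorb most of the mass that lingers within distance $N$ of the origin. It can also cut the survival time near a given point to $N^{-a^*}$. The mass that survives jumps out of this window during the first $N^{-a^*}$ units of time and jumps back during the last $N^{-a^*}$ units. Its density is of order $N^{-2a^*}\int_{|z|>N}|z|^{-2-2a}\ud z\asymp N^{-1/\gamma_0}$.

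The proofs rest on two further theorems. Fix $\lambda>0$ with $\lambda\ge\LIP_\rho$, the Lipschitz constant of $\rho$. Let $Z_\mu$ be the solution of \eqref{E:SHE} with $\rho(u)$ replaced by $\lambda u$. The first theorem reduces all upper bounds on probabilities to this linear model.

\begin{theorem}\label{T:Cond}
Let $u_1,u_2$ be as in Theorem \ref{T:Comp}, and let $\mu=\mu_2-\mu_1$. On an extension of the probability space there is a space-time white noise such that the field $Z_\mu$ driven by it satisfies
\[
u_2(t,x)-u_1(t,x)=\E[Z_\mu(t,x)\mid W]\quad\text{a.s., for all $t>0$ and $x\in\R$.}
\]
Consequently, $P(\inf_K(u_2-u_1)<\epsilon)\le2P(\inf_KZ_\mu<2\epsilon)$ for all $K\subseteq\R_+^*\times\R$ and $\epsilon>0$.
\end{theorem}

The idea of adding an independent noise to make up a diffusion coefficient goes back to Hajek \cite{Ha}. Comparisons in law for interacting diffusions and stochastic heat equations were proved by other means in \cite{CFG,JKM,CK2}.

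The second theorem says that conditioning on an event of probability $e^{-N}$ does no more harm than a nonrandom potential with energy of order $N$. Let $Z(s,y;t,x)$ be the solution of the linear model started from $\delta_y$ at time $s$, and put
\[
\oG(t,x):=\frac{t}{(t^{1/a}+|x|)^{1+a}} .
\]

\begin{theorem}\label{T:Geo}
Let $T>0$, let $A$ be an event with $P(A)\ge e^{-N}$, and define
\[
\Gamma(s,y;t,x):=\exp\E\left[\log Z(s,y;t,x)\mid A\right].
\]
There is a nonrandom $H\ge0$ on $[0,T]\times\R$, with $\iint H^2\le2N$, that has the following property. If $0\le s<t\le T$, $\kappa>0$ and $G(t-s,x-y)\ge\kappa\,\oG(t-s,x-y)$, then
\[
\frac{\Gamma(s,y;t,x)}{\oG(t-s,x-y)}\ge c\exp\left(-C\int_s^t\!\!\int_\R\left[\oG(q-s,z-y)+\oG(t-q,x-z)\right]H(q,z)\,\ud z\,\ud q\right),
\]
where $c,C>0$ depend only on $a,\delta,\lambda,T$ and $\kappa$.
\end{theorem}

Its proof combines the convexity of $\log Z$ in the noise, as in \cite{CaHu,MF}, with Talagrand's transport inequality \cite{Ta}. The control problem defining $\calI$ is familiar for $a=2$ from the weak noise theory of the KPZ equation \cite{LT}. Here the strength of the noise is fixed.

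Section \ref{S:Pre} collects notation and known facts. Theorems \ref{T:Comp}, \ref{T:Var} and \ref{T:Rates} are proved in Sections \ref{S:Comp}, \ref{S:Var} and \ref{S:Rates}. Theorems \ref{T:Cond} and \ref{T:Geo} are proved in Sections \ref{S:Cond} and \ref{S:Geo}, which do not use those three sections. Two technical lemmas are left to the Appendix.

\section{Notation and some preliminaries}\label{S:Pre}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$ for the $L^2$ norm of a function of space or of space-time. Convolution in space is denoted by $*$, and convolution in space and time by $\star$. The constants $c,C>0$ may change from line to line. Put $\psi(x):=\oG(1,x)=(1+|x|)^{-1-a}$.

We use the following classical properties of stable densities \cite[Chapter 2]{Zo}. The function $G(t,x)=t^{-1/a}G(1,t^{-1/a}x)$ is continuous and strictly positive, and $G\le C\oG$. For each $M>0$ there is $\kappa>0$ such that
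\begin{equation}\label{E:Adm}
G(t,x)\ge\kappa\,\oG(t,x)\quad\text{for}\quad
\begin{cases}
|x|\le Mt^{1/a}&\text{in all cases,}\\
x\ge-Mt^{1/a}&\text{in the one-sided case,}\\
x\in\R&\text{in the two-sided case.}
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{E:Light}
G(1,x)\le Ce^{-c|x|^{a^*}}\quad\text{for $x\le0$ in the one-sided case, and for all $x$ if $a=2$.}
\end{equation}
One of $s^{1/a}+|y|$ and $t^{1/a}+|z|$ is at least half of $(s+t)^{1/a}+|y+z|$. This gives the well-known inequality (cf.\ \cite{BJ})
\begin{equation}\label{E:3G}
\oG(s,y)\,\oG(t,z)\le C\,\oG(s+t,y+z)\left[\oG(s,y)+\oG(t,z)\right].
\end{equation}
Let $\HL$ be the centered Hardy--Littlewood maximal operator, which is bounded on $L^2(\R)$. The function $\oG(s,\cdot)$ is symmetric and decreasing, with integral $2/a$. Hence, for $f\ge0$ and $0<s\le T$,
\begin{equation}\label{E:Gbar}
\oG(s,\cdot)*f\le C\,\HL f,\qquad \|\oG(s,\cdot)\|^2=Cs^{-1/a},\qquad \oG(s,\cdot)*\psi\le C_T\,\psi,
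\end{equation}
where the last bound follows from \eqref{E:3G}.

Let $X$ be the L\'evy process whose increments have density $G$, and let $\mathbf E_{s,y}^{t,x}$ be the expectation for its bridge from $(s,y)$ to $(t,x)$. For $V$ bounded or nonnegative, define
\begin{equation}\label{E:FK}
\begin{gathered}
G_V(s,y;t,x):=G(t-s,x-y)\,\mathbf E_{s,y}^{t,x}\exp\Big(-\int_s^tV(q,X_q)\,\ud q\Big),\\
J_V(t,x):=\int_\R G_V(0,y;t,x)\,\mu(\ud y).
\end{gathered}
\end{equation}
For bounded $V$, expanding the exponential gives the series obtained by iterating the equation $J_V=J_0-G\star(VJ_V)$.

Equation \eqref{E:SHE} is understood in the mild sense of Walsh \cite{Wa}:
\[
u(t,x)=J_0(t,x)+\int_0^t\!\!\int_\R G(t-s,x-y)\rho(u(s,y))\,W(\ud s,\ud y).
\]

\begin{theorem}[Known results]\label{T:Known}
Let $\rho$ be Lipschitz and $\mu\in\calM_a^*(\R)$.\\
(1) \cite{CD1,CD2} There is a unique solution. Put $\mathcal K_\ell=\sum_{n\ge1}(\ell^2G^2)^{\star n}$. Then $(1+J_0^2)\star\mathcal K_\ell$ is finite for every $\ell$, and $\|u\|_2^2\le J_0^2+(1+J_0^2)\star\mathcal K_\ell$ for large $\ell$.\\
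(2) \cite[Theorem 1.1]{CK} If $\mu_1\le\mu_2$, then $u_1\le u_2$ a.s.\\
(3) \cite[Theorem 1.6 and its proof]{CK}, \cite{CD3,DD} The solution is continuous on $\R_+^*\times\R$. For each compact $K\subseteq\R_+^*\times\R$ and $p\ge2$,
\[
\|u(\zeta)-u(\zeta')\|_p\le C|\zeta-\zeta'|^{1/(2a^*)},\qquad\zeta,\zeta'\in K.
\]
If $\mu$ has a density in $C_c^\infty(\R)$, this also holds for $K=\,]0,T]\times D$ with $D$ compact.
\end{theorem}

The linear model has the Wiener chaos expansion
\begin{equation}\label{E:Chaos}
Z(s,y;t,x)=\sum_{k\ge0}\lambda^k\int_{s<q_1<\dots<q_k<t}\int_{\R^k}\prod_{j=0}^kG(q_{j+1}-q_j,z_{j+1}-z_j)\prod_{j=1}^kW(\ud q_j,\ud z_j),
\end{equation}
where $(q_0,z_0)=(s,y)$ and $(q_{k+1},z_{k+1})=(t,x)$. By Lemma \ref{L:Mom}, it converges faster than any geometric series, and
\begin{equation}\label{E:Mom}
\|Z(s,y;t,x)\|_4\le C_T\,\oG(t-s,x-y),\qquad 0\le s<t\le T.
\end{equation}
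We fix a jointly measurable version, which we may take nonnegative by Theorem \ref{T:Known}(2). Let $\mathsf D$ denote the Malliavin derivative. Comparing chaos kernels gives the usual identities, for $s<q<t$:
\begin{gather}
Z(s,y;t,x)=\int_\R Z(s,y;q,z)Z(q,z;t,x)\,\ud z,\qquad Z_\mu(t,x)=\int_\R Z(0,y;t,x)\,\mu(\ud y),\label{E:Flow}\\
\mathsf D_{q,z}Z(s,y;t,x)=\lambda Z(s,y;q,z)Z(q,z;t,x).\label{E:Mall}
\end{gather}
(The formula for $Z_\mu$ extends from compactly supported $\mu$ to all $\mu\ge0$ by monotone convergence.) The geometric means $\Gamma$ of Theorem \ref{T:Geo} inherit \eqref{E:Flow} in the form of inequalities.

\begin{lemma}\label{L:Super}
Let $P(A)>0$ and $s<q<t$. Then
\begin{equation}\label{E:Super}
\Gamma(s,y;t,x)\ge\int_\R\Gamma(s,y;q,z)\,\Gamma(q,z;t,x)\,\ud z.
\end{equation}
If $\mu>0$ and $A=\{Z_\mu(t,x)<\epsilon\}$, then
\begin{equation}\label{E:Start}
\epsilon\ge\int_\R\Gamma(0,y;t,x)\,\mu(\ud y).
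\end{equation}
\end{lemma}

\begin{proof}
Write $\E_A=\E[\,\cdot\mid A]$. Let $\xi\ge0$ be a measurable random field and $\nu$ a $\sigma$-finite measure with $\E\int\xi\,\ud\nu<\infty$. Put $g=\exp\E_A\log\xi$ and $m=\int g\,\ud\nu<\infty$. If $m>0$, Jensen's inequality gives
\[
\log\int\xi\,\ud\nu\ge\log m+\frac1m\int_{\{g>0\}}g\log(\xi/g)\,\ud\nu .
\]
The last term has $\E_A$-mean zero; Fubini's theorem applies because $g\log^+(\xi/g)\le\xi$. Hence $\exp\E_A\log\int\xi\,\ud\nu\ge\int g\,\ud\nu$. Apply this to the two formulas in \eqref{E:Flow}.
\end{proof}

\section{Proof of Theorem \ref{T:Comp}}\label{S:Comp}

In the three lemmas of this section, $A$ is an event with $P(A)\ge e^{-N}$, where $N\ge1$. The functions $\Gamma$ and $H$ come from Theorem \ref{T:Geo}, and $0<t\le T$. Constants may depend on $T$, but not on $A$, $N$ or $t$.

The first lemma holds for all $(a,\delta)$. It averages $H$ over a fan of paths, a device also used for discrete polymers (see \cite{BA}).

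\begin{lemma}\label{L:Fan}
For each $M>0$ there is $C$ such that
\[
\Gamma(0,y;t,x)\ge t^{-1/a}\exp\big(-CN^{a/(3a-1)}\big)\qquad\text{whenever } |x-y|\le Mt^{1/a}.
\]
\end{lemma}

\begin{proof}
Let $n=\lceil N^{a/(3a-1)}\rceil$. Put $t_k=\frac t2(k/n)^2$ and $t_{2n-k}=t-t_k$ for $0\le k\le n$. Set
\[
\Delta_k=t_k-t_{k-1},\qquad \hat k=\min(k,2n-k),\qquad r_k=(t\hat k/n^2)^{1/a}.
\]
For $0<k<2n$, both $\Delta_k$ and $\Delta_{k+1}$ lie in $[r_k^a/2,3r_k^a/2]$. Let $\Theta,\Theta_0,\dots,\Theta_{2n}$ be independent and uniform on $[0,1]$, with expectation $\mathbf E$, and define
\[
Y_k=y+(x-y)\,t_k/t+r_k(\hat k\,\Theta+\Theta_k).
\]
Then $Y_0=y$, $Y_{2n}=x$ and $|Y_k-Y_{k-1}|\le(M+6)\Delta_k^{1/a}$. By \eqref{E:Adm}, Theorem \ref{T:Geo} applies to all the steps with the same $\kappa$, and $\oG(\Delta_k,Y_k-Y_{k-1})\ge c\Delta_k^{-1/a}$.

Given $\Theta$, the variables $Y_1,\dots,Y_{2n-1}$ are independent and uniform on intervals of lengths $r_k$. So \eqref{E:Super} and Jensen's inequality yield
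\[
\Gamma(0,y;t,x)\ge\Big(\prod_{k=1}^{2n-1}r_k\Big)\,\mathbf E\prod_{k=1}^{2n}\Gamma(t_{k-1},Y_{k-1};t_k,Y_k)\ge t^{-1/a}\exp\left(-Cn-C\|H\|\,\|m\|\right),
\]
where
\[
m(s,z)=\mathbf E\left[\oG(s-t_{k-1},z-Y_{k-1})+\oG(t_k-s,Y_k-z)\right]\qquad\text{for }t_{k-1}<s<t_k.
\]
For $0<k<2n$, the density of $Y_k$ is at most $1/(\hat kr_k)$. We use Young's inequality for these $k$, and \eqref{E:Gbar} for the two endpoints, to get
\[
\|m\|^2\le C\Delta_1^{1/a^*}+C\sum_{k=1}^n\frac{r_k^{a-1}}{k}\le Cn^{-2/a^*}\sum_{k=1}^nk^{1/a^*-1}\le Cn^{-1/a^*}.
\]
Since $\|H\|^2\le2N\le2n^{2+1/a^*}$, we have $\|H\|\,\|m\|\le Cn$.
\end{proof}

For $a<2$ we can do better by using long jumps. We first need to know for how long mass at $y$ is unaffected by $H$. Let $r_*$ be the largest number $2^{-j}$, $j\ge0$, with $r_*^a\le t/3$; then $r_*^a\ge ct$. By a \emph{partition} we mean a partition $\calP$ of $\R$ into dyadic intervals of length at most $r_*$. We write $r(y)$ for the length of the interval that contains $y$, and
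\[
\cost(\calP):=\sum_{Q\in\calP,\ |Q|<r_*}|Q|^{1-a}.
\]
Call a dyadic interval $Q$ with $|Q|\le r_*$ \emph{good} if
\[
\alpha(Q):=\sup_{y\in Q}\int_0^{|Q|^a}\!\!\int_\R\oG(s,z-y)H(s,z)\,\ud z\,\ud s\le1,
\]
and \emph{bad} otherwise.

\begin{lemma}\label{L:Bad}
We have $\sum_{Q\text{ bad}}|Q|^{1-a}\le CN$. The maximal good intervals form a partition $\calP_H$ with $\cost(\calP_H)\le CN$.
\end{lemma}

\begin{proof}
Let $\eta=1/(2a^*)$, so that $1/a+\eta<1$. If $|Q|=r$, $y\in Q$ and $s\le r^a$, then $s^{1/a}\oG(s,z-y)\le\psi(\mathrm{dist}(z,Q)/r)$. By the Cauchy--Schwarz inequality,
\[
\alpha(Q)^2\le C\Big(\int_0^{r^a}s^{-1/a-\eta}\,\ud s\Big)\int_0^{r^a}\!\!\int_\R s^\eta\,\psi\big(\mathrm{dist}(z,Q)/r\big)H(s,z)^2\,\ud z\,\ud s .
\]
The first integral equals $Cr^{a-1-a\eta}$, and $\sum_{|Q|=r}\psi(\mathrm{dist}(z,Q)/r)\le C$. Therefore
\[
\sum_{|Q|=r}|Q|^{1-a}\alpha(Q)^2\le C\int_0^{r^a}\!\!\int_\R(s/r^a)^\eta H(s,z)^2\,\ud z\,\ud s .
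\]
The sum of the right side over dyadic $r\le r_*$ is at most $C\|H\|^2$, which proves the first claim. In particular, all sufficiently short intervals are good, so $\calP_H$ is a partition. Each of its intervals of length less than $r_*$ has a bad parent, and this bounds the cost.
\end{proof}

\begin{lemma}\label{L:Jump}
Let $a<2$ and $\tau=\min(N^{-a^*},t/3)$. There is $h\ge0$ with $\|h\|^2\le CtN$ such that
\begin{equation}\label{E:One}
\Gamma(s,z;t,x)\ge c\,\tau\,\psi(x-z)\,e^{-h(z)},\qquad0\le s\le t/3,
\end{equation}
for all $z$ in the two-sided case, and for $z\le x$ in the one-sided case. Moreover, with $r(y)$ defined by $\calP_H$,
\begin{equation}\label{E:Two}
\Gamma(0,y;t,x)\ge c\,\tau\,r(y)^a\int_S\psi(z-y)\psi(x-z)\,e^{-h(z)}\,\ud z,
\end{equation}
where $S=\R$ in the two-sided case and $S=\{z:y\le z\le x\}$ in the one-sided case.
\end{lemma}

\begin{proof}
Put $h_0=\int_0^t\HL[H(q,\cdot)]\,\ud q$, so that $\|h_0\|^2\le CtN$. Let $z-t^{1/a}\le z'\le z$. Theorem \ref{T:Geo}, \eqref{E:Adm} and \eqref{E:Gbar} give
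\begin{align*}
\Gamma(s,z;t-\tau,z')&\ge c\,t^{-1/a}e^{-Ch_0(z)-Ch_0(z')},\\
\Gamma(t-\tau,z';t,x)&\ge c\,\oG(\tau,x-z')\exp\big(-C\|H\|\tau^{1/(2a^*)}\big)\ge c\,\tau\,\psi(x-z).
\end{align*}
Integrate the product over $z'$. By \eqref{E:Super} and Jensen's inequality, \eqref{E:One} holds with $h=C(h_0+\HL h_0)$.

Next let $z\in S$. Since $y$ lies in a good interval of length $r(y)\le1$, Theorem \ref{T:Geo} gives
\[
\Gamma(0,y;r(y)^a,z)\ge c\,\oG(r(y)^a,z-y)\,e^{-Ch_0(z)}\ge c\,r(y)^a\,\psi(z-y)\,e^{-Ch_0(z)}.
\]
Combine this with \eqref{E:One} at $s=r(y)^a$, and enlarge the constant in $h$.
\end{proof}

By Jensen's inequality, every interval $I$ of length $N$ satisfies
\begin{equation}\label{E:Window}
\int_Ie^{-h(z)}\,\ud z\ge N\exp\big(-\|h\|/\sqrt N\big)\ge cN .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:Comp}]
By Theorem \ref{T:Cond}, it suffices to treat $Z_\mu$ with $\mu=\mu_2-\mu_1$. By Theorem \ref{T:Known}(2), we may decrease $\mu$. In part (1) we thus assume that $\mu$ has compact support and that $K$ is a rectangle, and we put $d=0$. In part (2), after covering $D$ by finitely many intervals, we assume that $D$ is an interval. We also assume that $\mu$ has a density in $C_c^\infty(\R)$ that is at least $c$ on a bounded open interval $O\supseteq D$. There we put $K=\,]0,T]\times D$ and $d=1$.

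\medskip\noindent\textbf{Step 1.} We show that for small $\epsilon$,
\begin{equation}\label{E:Point}
\sup_{(t,x)\in K}P(Z_\mu(t,x)<\epsilon)\le\exp(-cF_d(\epsilon)).
\end{equation}
Fix $(t,x)\in K$ and let $A=\{Z_\mu(t,x)<\epsilon\}$. We may assume that $P(A)>0$. Put $N=\max(1,-\log P(A))$. It is enough to prove that $N\ge cF_d(\epsilon)$.

In both parts there is $M$ such that $\mu([x-Mt^{1/a},x+Mt^{1/a}])\ge ct^{1/a}$ for all $(t,x)\in K$. By \eqref{E:Start} and Lemma \ref{L:Fan}, $\epsilon\ge c\exp(-CN^{a/(3a-1)})$. So for all $(a,\delta)$ and small $\epsilon$,
\begin{equation}\label{E:Univ}
N\ge c\,|\log\epsilon|^{3-1/a}.
\end{equation}

It remains to treat the two-sided case. Restricting \eqref{E:Two} to $z\in[N,2N]$, and using \eqref{E:Start} and \eqref{E:Window}, we get
\begin{equation}\label{E:Compact}
\epsilon\ge c\,\tau N^{-1-2a}\int_\R r(y)^a\mu(\ud y).
\end{equation}
In part (1), $t$ is bounded away from zero. Hence $\tau\ge cN^{-a^*}$, and $r(y)^a\ge cN^{-a^*}$ by Lemma \ref{L:Bad}. Thus $\epsilon\ge cN^{-1-2a-2a^*}=cN^{-1/\gamma_0}$.

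In part (2) there are three ranges of $t$.
\begin{itemize}
\item If $t\ge1/N$, then $\int_Or(y)^{-a}\ud y\le|O|r_*^{-a}+\cost(\calP_H)\le CN$. By the Cauchy--Schwarz inequality, $\int_Or(y)^a\ud y\ge c/N$. So \eqref{E:Compact} gives $\epsilon\ge cN^{-2-2a-a^*}=cN^{-1/\gamma_1}$.
\item If $N^{-a^*}\le t<1/N$, then $\|h\|\le C$. Integrating \eqref{E:One} with $s=0$ over $O$ gives $\epsilon\ge cN^{-a^*}$.
\item If $t<N^{-a^*}$, then Theorem \ref{T:Geo} and \eqref{E:Gbar} give $\Gamma(0,y;t,x)\ge c\,\oG(t,x-y)$, and so $\epsilon\ge c$.
\end{itemize}
In each range $\epsilon\ge cN^{-1/\gamma_1}$. This proves \eqref{E:Point}.

\medskip\noindent\textbf{Step 2.} Let $F=cF_d(2\epsilon)$, with $c$ from \eqref{E:Point}, and let $\beta=1/(4a^*)$. By Theorem \ref{T:Known}(3) and Kolmogorov's theorem, the $\beta$-H\"older seminorm $\mathcal H$ of $Z_\mu$ on $K$ has moments of all orders. Choose an $e^{-F/4}$-net of $K$ with at most $Ce^{F/2}$ points. If $\inf_KZ_\mu<\epsilon$, then either $Z_\mu<2\epsilon$ at a point of the net, or $\mathcal H\ge\epsilon e^{\beta F/4}$. Since $F/|\log\epsilon|\to\infty$, the last quantity exceeds $e^{\beta F/8}$ for small $\epsilon$. Hence
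\[
P\Big(\inf_KZ_\mu<\epsilon\Big)\le Ce^{-F/2}+e^{-F/2}\,\E\big[\mathcal H^{4/\beta}\big].
\]
Both parts of the theorem follow.
\end{proof}

\section{Proof of Theorem \ref{T:Var}}\label{S:Var}

In this section and the next, $t$, $x$ and $\mu$ are fixed, $T=t$, and constants may depend on them. Note that $\calI(\epsilon)<\infty$, because $J_V(t,x)\to0$ for $V(s,y)=n1_{[-n,n]}(y)$ as $n\to\infty$. The lower bound on the probability is a standard change of measure (cf.\ \cite{LT,Pu}).

\begin{lemma}\label{L:Girs}
Under the hypotheses of Theorem \ref{T:Var}, $P(u(t,x)<4\epsilon)\ge\frac14\exp(-\calI(\epsilon)/l_\rho^2)$.
\end{lemma}

\begin{proof}
Let $J_V(t,x)\le\epsilon$. After truncation, $V$ is bounded and $J_V(t,x)\le2\epsilon$. Since $u\ge0$, we can write $\rho(u)=\sigma u$ with $\sigma$ predictable and $|\sigma|\ge l_\rho$. Let $\calE_s$ be the stochastic exponential of $-\int_0^s\!\int_\R(V/\sigma)\,\ud W$. It is a martingale, and $\E[\calE_t^2]\le\exp(\|V\|^2/l_\rho^2)$.

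By It\^o's isometry, $w(s,y):=\E[\calE_su(s,y)]$ satisfies $w=J_0-G\star(Vw)$. Thus $0\le w\le J_0$, and iteration gives $w=J_V$. The Markov and Cauchy--Schwarz inequalities now give
\[
\tfrac12\le\E\big[\calE_t1_{\{u(t,x)<4\epsilon\}}\big]\le\|\calE_t\|_2\,P(u(t,x)<4\epsilon)^{1/2}.
\]
Optimize over $V$.
\end{proof}

For the converse we construct potentials that match \eqref{E:Two}. Let $\chi(z)=\exp(-c_0|z|^{a^*})$ for those $z$ to which \eqref{E:Light} applies, and $\chi(z)=1$ otherwise. We choose $c_0\in\,]0,1]$ so small that $G(s,z)\le C\chi(z)\psi(z)$ for all $z$ and $t/3\le s\le t$.

\begin{lemma}\label{L:Pot}
Let $\calP$ be a partition of finite cost, let $v\in L^2(\R)$ be nonnegative, and let $R>0$ satisfy $R^{-a^*}\le t/3$. There is $V\ge0$ with $\|V\|^2\le C(\cost(\calP)+\|v\|^2+R)$ such that, for all $y$,
\begin{equation}\label{E:Pot}
G_V(0,y;t,x)\le C\int_\R\big[r(y)^a\wedge\chi(z-y)\big]\big[R^{-a^*}\wedge\chi(x-z)\big]\psi(z-y)\psi(x-z)\,e^{-v(z)}\,\ud z .
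\end{equation}
\end{lemma}

\begin{proof}
We first define a potential $U$ on the first and last thirds of $[0,t]$. For each $Q\in\calP$ with $|Q|<r_*$, Lemma \ref{L:Barrier} supplies a potential with radius $|Q|$, centered in $Q$. On $[0,t/3]$, let $U$ be their maximum (zero if there are none). The time reversal of a bridge of $X$ is a bridge of $-X$, which has skewness $-\delta$. On $[2t/3,t]$, let $U$ be the time reversal of the potential that Lemma \ref{L:Barrier} supplies for $-X$, with center $x$ and radius $R^{-1/(a-1)}$. Put $U=0$ in the middle third. Then $\|U\|^2\le C(\cost(\calP)+R)$, and
\[
G_U(0,y;t/3,z)\le Cr(y)^a\psi(z-y),\qquad G_U(2t/3,z;t,x)\le CR^{-a^*}\psi(x-z).
\]
When $r(y)=r_*$, the first bound just says that $G(t/3,\cdot)\le C\psi$. By \eqref{E:Gbar} and $G_U\le G$, it follows that for $t/3\le s\le2t/3$,
\begin{align*}
G_U(0,y;s,z)&\le C\big[r(y)^a\wedge\chi(z-y)\big]\psi(z-y),\\
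G_U(s,z;t,x)&\le C\big[R^{-a^*}\wedge\chi(x-z)\big]\psi(x-z).
\end{align*}
Now let $V(s,z)=U(s,z)+\frac3tv(z)1_{[t/3,2t/3]}(s)$. Jensen's inequality in the time variable gives
\[
\exp\Big(-\frac3t\int_{t/3}^{2t/3}v(X_s)\,\ud s\Big)\le\frac3t\int_{t/3}^{2t/3}e^{-v(X_s)}\,\ud s .
\]
By the Markov property,
\[
G_V(0,y;t,x)\le\frac3t\int_{t/3}^{2t/3}\!\!\int_\R G_U(0,y;s,z)\,e^{-v(z)}\,G_U(s,z;t,x)\,\ud z\,\ud s,
\]
and \eqref{E:Pot} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Var}]
Let $A=\{Z_\mu(t,x)<\epsilon\}$ and $N=N(\epsilon):=-\log P(A)$. This is finite by Lemma \ref{L:Girs} applied to $Z_\mu$, and it tends to infinity by \eqref{E:Univ}. Lemma \ref{L:Girs} then shows that $\calI(\epsilon)\to\infty$. We claim that for each $\eta\in\,]0,1]$ there is $C_\eta$ such that
\begin{equation}\label{E:Claim}
\calI(\eta\epsilon)\le C_\eta N(\epsilon)\qquad\text{for all small }\epsilon .
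\end{equation}
When $a<2$, we take $\calP_H$ and $h$ from Lemmas \ref{L:Bad} and \ref{L:Jump} for this event. For small $\epsilon$ we have $\tau=N^{-a^*}$.

\medskip\noindent\textbf{Case I: two-sided.} Apply Lemma \ref{L:Pot} with $\calP=\calP_H$ and $v=h$. Comparing \eqref{E:Pot} with \eqref{E:Two}, we find
\[
G_V(0,y;t,x)\le C(N/R)^{a^*}\,\Gamma(0,y;t,x)\qquad\text{for all }y.
\]
By \eqref{E:Start}, $J_V(t,x)\le C(N/R)^{a^*}\epsilon$. Since $\|V\|^2\le C(N+R)$, we obtain \eqref{E:Claim} by taking $R$ to be a large multiple of $N$.

\medskip
In the other two cases, define $L$ by $c_0L^{a^*}=4|\log\epsilon|$, and let $v_L=L^{a^*}1_{[x-2L,x+2L]}$. By \eqref{E:Univ},
\begin{equation}\label{E:vL}
\|v_L\|^2=C|\log\epsilon|^{3-1/a}\le CN .
\end{equation}

\medskip\noindent\textbf{Case II: Gaussian.} For all $y$ and $z$,
\[
\chi(z-y)\chi(x-z)e^{-v_L(z)}\le e^{-c_0L^2/2}e^{-c_0(x-y)^2/4}=\epsilon^2e^{-c_0(x-y)^2/4}.
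\]
Apply Lemma \ref{L:Pot} with the partition of cost zero, $v=v_L$ and a fixed $R$. We get $J_V(t,x)\le C\epsilon^2$. Thus, for small $\epsilon$,
\begin{equation}\label{E:LogUp}
\calI(\eta\epsilon)\le C|\log\epsilon|^{3-1/a},
\end{equation}
and \eqref{E:Claim} follows from \eqref{E:vL}.

\medskip\noindent\textbf{Case III: one-sided.} Apply Lemma \ref{L:Pot} with $\calP=\calP_H$ and $v=v_L+h+8\,\HL h$. Again $\|V\|^2\le C(N+R)$. Let
\[
E_y=\{z:y-L\le z<x-2L\}.
\]
If $z\notin E_y$, then $z<y-L$, or $|z-x|\le2L$, or $z>x+2L$. In each case
\begin{equation}\label{E:Off}
\chi(z-y)\chi(x-z)e^{-v_L(z)}\le\epsilon^4 .
\end{equation}
Since $\psi*\psi\le C\psi$, these $z$ contribute at most $C\epsilon^4$ to the bound on $J_V(t,x)$.

Suppose that $E_y\ne\emptyset$, so that $y+L<x$. Write $\varphi(z)=\psi(z-y)\psi(x-z)$. If $0<q\le L$ and $z\in[y+q/2,y+q]$, then $\varphi(y-q)\le\varphi(z)$. The mean of $h$ over this interval is at most $8\,\HL h(y-q)$. By Jensen's inequality,
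\[
\varphi(y-q)\,e^{-v(y-q)}\le\frac2q\int_{y+q/2}^{y+q}\varphi(z)\,e^{-h(z)}\,\ud z.
\]
Integrating over $q\in\,]0,L]$ and adding the part of $E_y$ to the right of $y$, we get
\[
\int_{E_y}\varphi\,e^{-v}\,\ud z\le(1+2\log2)\int_y^x\varphi\,e^{-h}\,\ud z .
\]
Now \eqref{E:Pot}, \eqref{E:Two} and \eqref{E:Start} give $J_V(t,x)\le C(N/R)^{a^*}\epsilon+C\epsilon^4$. This proves \eqref{E:Claim} as in Case I.

\medskip
We can now conclude. Theorem \ref{T:Cond} with $\mu_1=0$, and \eqref{E:Claim} with $\eta=1/2$, give
\[
-\log P(u(t,x)<\epsilon)\ge N(2\epsilon)-\log2\ge c\,\calI(\epsilon).
\]
In the other direction, we use Lemma \ref{L:Girs} for $u$, then \eqref{E:Claim} with $\eta=1/16$, and then Lemma \ref{L:Girs} for $Z_\mu$:
\[
-\log P(u(t,x)<\epsilon)\le C\,\calI(\epsilon/4)\le CN(4\epsilon)\le C\,\calI(\epsilon).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:Rates}}\label{S:Rates}

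We keep the notation of the last proof. By Theorem \ref{T:Var} for $Z_\mu$, we have $N\asymp\calI(\epsilon)$. So it suffices to bound $N$ from below and $\calI(\epsilon)$ from above.

\medskip\noindent\textbf{Part (1).} The lower bound is \eqref{E:Univ}. For $a=2$ the upper bound is \eqref{E:LogUp}. In the one-sided case, once $\epsilon$ is small, $E_y$ is empty for every $y$ in the support of $\mu$. By \eqref{E:Off}, the choices made in Case II then give $J_V(t,x)\le C\epsilon^4$, so \eqref{E:LogUp} holds here too.

\medskip\noindent\textbf{Part (2).} Apply Lemma \ref{L:Pot} with the partition of cost zero and $v(z)=(1+a)\log^+(R/|z-x|)$. Then $\|V\|^2\le CR$. Since $\psi*\mu$ is bounded,
\[
J_V(t,x)\le CR^{-a^*}\int_\R\psi(x-z)\,e^{-v(z)}\,\ud z\le CR^{-a-a^*}.
\]
As $a+a^*=a^2/(a-1)$, the upper bound follows. If $\mu\ge c\,\ud x$, integrate \eqref{E:One} with $s=0$ over $[x-2N,x-N]$. By \eqref{E:Start} and \eqref{E:Window}, $\epsilon\ge cN^{-a-a^*}$, which is the lower bound.

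\medskip\noindent\textbf{Part (3).} The function $\Psi$ is finite, continuous, positive, nondecreasing and unbounded on $]0,\infty[$. So $\theta=\theta_\epsilon$ is well defined, and $\Psi=\Psi(\theta)\to\infty$ as $\epsilon\to0$.

For the lower bound, use the partition $\calP_H$. A dyadic interval of length at most $r_*$ is either bad or contained in an interval of $\calP_H$. The subintervals of $Q\in\calP_H$ contribute at most $C\theta\mu(Q)|Q|^a$ to $\Psi$. The intervals longer than $r_*$ contribute a bounded amount. By Lemma \ref{L:Bad} and \eqref{E:Compact},
\[
\Psi\le CN+C\theta\int_\R r(y)^a\mu(\ud y)\le CN+C\theta\epsilon N^{1+2a+a^*}=CN\big[1+(N/\Psi)^{2a+a^*}\big].
\]
Hence $N\ge c\Psi$.

For the upper bound, let $\calP$ consist of the maximal dyadic intervals with $|Q|\le r_*$ and $\theta\mu(Q)|Q|^a\le|Q|^{1-a}$. Then $\theta\int r(y)^a\mu(\ud y)\le\Psi$. If $Q\in\calP$ and $|Q|<r_*$, the parent of $Q$ contributes $(2|Q|)^{1-a}$ to $\Psi$. So $\cost(\calP)\le2^a\Psi$. Let $v(z)=(2+2a)\log^+(\Psi/|z|)$. Then $\|v\|^2=C\Psi$ and $\int\psi^2e^{-v}\,\ud z\le C\Psi^{-1-2a}$. Since $\mu$ has compact support, Lemma \ref{L:Pot} gives
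\[
J_V(t,x)\le C\theta^{-1}\Psi^{-2a}R^{-a^*}=C(\Psi/R)^{a^*}\epsilon .
\]
Taking $R$ to be a large multiple of $\Psi$, we get $\calI(\epsilon)\le C\Psi$.

In the two special cases of part (3), with $d=1$ in the second, the support of $\mu$ meets at most $Cr^{-d}$ dyadic intervals of length $r\le1$. Also, $\mu$ dominates a measure $\mu'>0$ with $\mu'(Q)\le C|Q|^d$. By the first property, the intervals of length $r$ contribute at most $C\min(\theta r^a,r^{1-a-d})$ to $\Psi(\theta)$. By the second, they contribute at least $c\theta r^a$ when $\theta r^{2a-1+d}\le1$. Therefore $\Psi(\theta)\asymp\theta^{(a-1+d)/(2a-1+d)}$ for $\theta\ge1$. This means that $\theta\asymp\Psi^{1+a/(a-1+d)}$, so $1/\epsilon\asymp\Psi^{1/\gamma_d}$.\qed

\section{Proof of Theorem \ref{T:Cond}}\label{S:Cond}

Let $w=u_2-u_1$. Put $\sigma=(\rho(u_2)-\rho(u_1))/w$ where $w\ne0$, and $\sigma=0$ elsewhere. Then $\sigma$ is predictable for the filtration of $W$, and $|\sigma|\le\lambda$. With $J_0(t,\cdot)=G(t,\cdot)*\mu$, we have
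\begin{equation}\label{E:Lin}
w(t,x)=J_0(t,x)+\int_0^t\!\!\int_\R G(t-s,x-y)\,\sigma(s,y)\,w(s,y)\,W(\ud s,\ud y).
\end{equation}
Take an independent space-time white noise $W'$. In the joint filtration, define a martingale measure $\xi$ by
\[
\lambda\,\xi(\ud s,\ud y)=\sigma(s,y)\,W(\ud s,\ud y)+\sqrt{\lambda^2-\sigma(s,y)^2}\;W'(\ud s,\ud y).
\]
For $\phi,\phi'\in L^2(\R)$, the continuous martingales $\xi_t(\phi)$ and $\xi_t(\phi')$ have covariation $t\int\phi\phi'\,\ud y$. By L\'evy's theorem, $\xi$ is a space-time white noise. Let $Z_\mu$ be driven by $\xi$, and put $\widehat Z=\E[Z_\mu\mid W]$.

For a square-integrable predictable field $\Phi$,
\[
\E\Big[\iint\Phi\,\ud W\Bigm|W\Big]=\iint\E[\Phi\mid W]\,\ud W,\qquad\E\Big[\iint\Phi\,\ud W'\Bigm|W\Big]=0,
\]
and $\E[\Phi\mid W]$ has a predictable version. Indeed, this follows from the independence of $W$ and $W'$ for elementary $\Phi$, and from the isometry in general. Conditioning the mild equation for $Z_\mu$ on $W$, we see that $\widehat Z$ also solves \eqref{E:Lin}.

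Hence $f=\|w-\widehat Z\|_2^2$ satisfies $f\le(\lambda^2G^2)^{\star n}\star f$ for every $n$. The right side is summable in $n$, by Theorem \ref{T:Known}(1) and the bound $\mathcal K_\ell\star\mathcal K_\ell\le\mathcal K_{2\ell}$. So $f=0$, which is the first assertion.

Both $w$ and $Z_\mu$ are continuous, so infima may be taken over a countable dense subset of $K$. It follows that $\E[\inf_KZ_\mu\mid W]\le\inf_Kw$ a.s. Since $Z_\mu\ge0$, Markov's inequality gives $P(\inf_KZ_\mu<2\epsilon\mid W)\ge1/2$ on $\{\inf_Kw<\epsilon\}$. Taking expectations gives the second assertion.\qed

\section{Proof of Theorem \ref{T:Geo}}\label{S:Geo}

We use two properties of the standard Gaussian measure $\nu_n$ on $\R^n$. Let $\Phi$ be the standard normal distribution function.
\begin{itemize}
\item Ehrhard's inequality \cite{Eh} implies that $z\mapsto\Phi^{-1}(\nu_n\{f\le z\})$ is concave for every convex $f:\R^n\to\R$.
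\item Talagrand's inequality \cite{Ta} states that if a probability measure $\nu$ has relative entropy at most $N$ with respect to $\nu_n$, then there is a coupling $(g,g')$ of $\nu_n$ and $\nu$ with $\mathbf E|g-g'|^2\le2N$.
\end{itemize}
The use of the first property for lower tails is due to Paouris and Valettas \cite{PV}; see \cite{LX} for an application to polymers. The approximation in Step 1 is as in \cite{QRV}.

Let $(e_i)$ be an orthonormal basis of $L^2([0,T]\times\R)$ consisting of bounded functions. Put $W_i=\iint e_i\,\ud W$ and $\calG_n=\sigma(W_1,\dots,W_n)$. Given $A$, the law of $(W_1,\dots,W_n)$ has density at most $e^N$ with respect to $\nu_n$. Let $(g,g')$ be Talagrand's coupling for this law, and define
\[
\eta_n=\sum_{i=1}^n(g_i'-g_i)e_i,\qquad H_n(q,z)=\big(\mathbf E\,\eta_n(q,z)^2\big)^{1/2}.
\]
Then $\|H_n\|^2\le2N$. Let $H$ be a weak limit of a subsequence. It is nonnegative, it satisfies $\|H\|^2\le2N$, and it was chosen without reference to $(s,y;t,x)$.

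Now fix $(s,y;t,x)$ and $\kappa$ as in the theorem. Put
\[
Y=\frac{Z(s,y;t,x)}{G(t-s,x-y)},\qquad Y_n=\E[Y\mid\calG_n].
\]
Then $\E Y_n=1$ and $Y_n\to Y$ a.s. By \eqref{E:Mom}, $\|Y_n\|_2\le C_1$, where $C_1=C/\kappa$.

\medskip\noindent\textbf{Step 1.} Let $\ell_i=\int_s^te_i(q,X_q)\,\ud q$, and define
\[
f(\mathbf w)=\log\mathbf E_{s,y}^{t,x}\exp\sum_{i=1}^n\Big(\lambda w_i\ell_i-\frac{\lambda^2}2\ell_i^2\Big),\qquad\mathbf w\in\R^n.
\]
This function is smooth and convex. We claim that $\log Y_n=f(W_1,\dots,W_n)$. Let $\phi$ lie in the span of $e_1,\dots,e_n$. By \eqref{E:Chaos}, the inner product of $Y$ with $\exp(\iint\phi\,\ud W-\|\phi\|^2/2)$ equals
\[
\mathbf E_{s,y}^{t,x}\exp\Big(\lambda\int_s^t\phi(q,X_q)\,\ud q\Big).
\]
A Gaussian integration gives the same value for $e^{f(W_1,\dots,W_n)}$. These exponentials are total in $L^2(\calG_n)$, so the claim follows.

\medskip\noindent\textbf{Step 2.} We show that
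\begin{equation}\label{E:Neg}
\sup_n\|Y_n^{-1}\|_4\le C .
\end{equation}
We may assume that $f$ is not constant, since otherwise $Y_n=1$. Let $p=1/(4C_1^2)$. The Paley--Zygmund and Markov inequalities give
\[
P(Y_n\le1/2)\le1-p,\qquad P(Y_n\le2/p)\ge1-p/2 .
\]
So the concave function $z\mapsto\Phi^{-1}(P(\log Y_n\le z))$ is at most $\Phi^{-1}(1-p)$ at $-\log2$, and at least $\Phi^{-1}(1-p/2)$ at $\log(2/p)$. Concavity gives $P(\log Y_n\le-z)\le\Phi(C-cz)$ for $z\ge\log2$, which proves \eqref{E:Neg}.

It follows that $Y>0$ a.s., that $\E\log Y_n\ge-C$, and that $(\log Y_n)$ is bounded in $L^2(\Omega)$. In particular, $\log Y_n\to\log Y$ in $L^1(\Omega)$.

\medskip\noindent\textbf{Step 3.} We have
\[
\partial_if(W_1,\dots,W_n)=\iint e_i\,\beta_n\,\ud z\,\ud q,\qquad\text{where}\quad\beta_n(q,z)=\frac{\E[\mathsf D_{q,z}Y\mid\calG_n]}{Y_n}.
\]
The derivative $\mathsf D_{q,z}Y$ vanishes for $q\notin[s,t]$, and the two factors in \eqref{E:Mall} are independent. So \eqref{E:Neg}, \eqref{E:Mom} and \eqref{E:3G} give
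\[
\|\beta_n(q,z)\|_2\le C\|\mathsf D_{q,z}Y\|_4\le C\,b(q,z),
\]
where
\[
b(q,z)=\left[\oG(q-s,z-y)+\oG(t-q,x-z)\right]1_{]s,t[}(q).
\]
By convexity, $f(g')\ge f(g)+\nabla f(g)\cdot(g'-g)$. The last term equals $\iint\beta_n\eta_n$, where $\beta_n$, a function of $(W_1,\dots,W_n)$, is evaluated at $g$. Take expectations, and apply the Cauchy--Schwarz inequality for each $(q,z)$ separately. This gives
\[
\E[\log Y_n\mid A]\ge\E\log Y_n-C\iint bH_n\ge-C-C\iint bH_n .
\]
By \eqref{E:Gbar}, $b$ is square integrable. Passing to the limit along the subsequence, we obtain $\E[\log Y\mid A]\ge-C-C\iint bH$. Since $G(t-s,x-y)\ge\kappa\,\oG(t-s,x-y)$, the theorem follows.\qed

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

\begin{lemma}\label{L:Mom}
For $t-s\le T$, the $k$-th term of \eqref{E:Chaos} has $L^4(\Omega)$ norm at most $b_k\,\oG(t-s,x-y)$, where $b_k=b_k(a,\delta,\lambda,T)$ and $b_{k+1}/b_k\to0$.
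\end{lemma}

\begin{proof}
By \eqref{E:3G}, \eqref{E:Gbar} and induction,
\[
(\oG^{\,2})^{\star(k+1)}(t,x)\le m_k\,t^{k/a^*}\,\oG(t,x)^2,
\]
where $m_0=1$ and
\[
\frac{m_{k+1}}{m_k}=C\int_0^1q^{k/a^*}\left(q^{-1/a}+(1-q)^{-1/a}\right)\ud q\longrightarrow0 .
\]
Since $G\le C\oG$, this bounds the $L^2(\Omega)$ norm of the $k$-th term. By hypercontractivity, its $L^4(\Omega)$ norm is at most $3^{k/2}$ times larger.
\end{proof}

\begin{lemma}\label{L:Barrier}
For each radius $r>0$ and center $y_0\in\R$ there is a bounded $U\ge0$ on $\R_+\times\R$ such that $\|U\|^2\le Cr^{1-a}$ and
\[
G_U(0,y;s,z)\le\frac{C\,r^a}{(s^{1/a}+|z-y|)^{1+a}}\qquad\text{for }|y-y_0|\le r,\ s\ge r^a,\ z\in\R .
\]
The constant $C$ depends only on $a$ and $\delta$.
\end{lemma}

\begin{proof}
By translation and the scaling $U\mapsto r^{-a}U(s/r^a,z/r)$, we may take $r=1$ and $y_0=0$.

Let $\phi(z)=(1+z^2)^{-(1+a)/2}$. We first check that $|\Dxa\phi|\le C_0\phi$. This is clear for $a=2$. For $a<2$,
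\[
\Dxa\phi(z)=\int_\R\left[\phi(z-w)-\phi(z)+w\phi'(z)\right]\nu(w)\,\ud w,\qquad0\le\nu(w)\le C|w|^{-1-a}.
\]
For $|w|\le(1+|z|)/2$, the bracket is bounded by $Cw^2\phi(z)(1+|z|)^{-2}$. On the remaining range $\nu(w)\le C\phi(z)$, and $\phi$ is integrable, so the first term contributes at most $C\phi(z)$. The other two terms do as well, because $|\phi'|\le C\phi$ and $a>1$.

Fix $\beta\in\,]1/a,1[$. For $s\ge1$, define
\[
\phi_s(z)=(s^{2\beta}+z^2)^{-(1+a)/2},\qquad U(s,z)=-\frac{\partial}{\partial s}\log\phi_s(z)=\frac{(1+a)\beta s^{2\beta-1}}{s^{2\beta}+z^2},
\]
and let $U=0$ for $s<1$. Since $\beta<1$, we have $\|U\|^2=C\int_1^\infty s^{\beta-2}\,\ud s<\infty$. By scaling, $\Dxa\phi_s\le C_0s^{-a\beta}\phi_s$. Hence
\[
f(s,z):=\phi_s(z)\exp\Big(C_0\int_1^sq^{-a\beta}\,\ud q\Big)\qquad\text{satisfies}\qquad\frac{\partial f}{\partial s}\ge\Dxa f-Uf .
\]
Since $a\beta>1$, we also have $f(s,z)\le C\phi_s(z)$.

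The function $f$ is smooth with bounded derivatives. With $X_0=0$, It\^o's formula shows that
\[
f(s-q,z-X_q)\exp\Big(-\int_0^qU(s-p,z-X_p)\,\ud p\Big),\qquad0\le q\le s-1,
\]
is a supermartingale. Therefore $\int\phi(w)\,G_U(1,w;s,z)\,\ud w\le f(s,z)$. For $|y|\le1$ we have $G_U(0,y;1,w)=G(1,w-y)\le C\phi(w)$. So $G_U(0,y;s,z)\le C\phi_s(z)$, and the lemma follows because $s^\beta\ge s^{1/a}\ge|y|$.
\end{proof}

\end{document}
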